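\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb}
\newcommand{\Fel}{F_{\rm el}}

\title{Flux-Independent Ordering of Scattering Channels in Energetic Light Dark Matter Searches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
Energetic light dark matter that couples to the electromagnetic current can scatter off an electron, scatter elastically off a proton, or break the proton up. These channels have so far been compared numerically in benchmark models. We derive inequalities among them that hold for any incoming spectrum. At each momentum transfer, the hadronic rate is at least the electron rate times a weighted integral of the structure function $F_2$. The optimal weight is independent of the dark matter mass, spin and mass splitting and of the mediator spectrum. With standard fits to the proton response, we draw three consequences for the dark photon model. Elastic proton scattering exceeds electron scattering for all masses and momentum transfers up to an incoming energy of 198~GeV, and this fails from 200~GeV on. The inclusive proton rate stays above 0.92 of the electron rate up to nearly 10~TeV. Finally, breakup is not negligible for light mediators. For energies above 50~GeV and dark fermion masses up to 0.3~GeV, it exceeds the elastic proton signal of a water Cherenkov detector by a factor of at least 6.4 for every mediator mass, and at least 80 for a 10~MeV mediator.
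}

\begin{document}
\maketitle

\section{Introduction}

A small relativistic component of dark matter can deposit enough energy to be seen in a neutrino detector. Boosted dark matter (BDM)~\cite{Agashe} is the standard example. In its inelastic version ($i$BDM)~\cite{KPS}, the incoming state $\chi_1$ converts into a heavier state $\chi_2$. If the mediator is a kinetically mixed dark photon $X$, one coupling controls scattering off electrons and off hadrons, and an experiment has to decide where to look first.

Kim, Machado, Park and Shin~\cite{KMPS} addressed this question by scanning a Dirac fermion model at several fixed energies. They reached two main conclusions. First, in a perfect detector, elastic proton scattering ($p$-scattering) exceeds electron scattering ($e$-scattering) throughout their scans, which extend to 50~GeV, except at keV-scale $m_X$. Second, deep inelastic scattering (DIS) with $Q>1.5$~GeV is small compared with $p$-scattering for $m_X\lesssim1$~GeV. From this they inferred that the proton may be treated as an unbroken target.

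Later work has refined the hadronic channel. Resonances and DIS have been included in cosmic-ray up-scattering, also for light mediators~\cite{Guo}. Inelastic processes have been added to studies of Earth attenuation~\cite{Alvey,Su,Gu} and of detection at IceCube~\cite{Cappiello} and DUNE~\cite{Diurba}. Berger and Orr~\cite{BergerOrr} implemented resonance production in \texttt{GENIE} and found that it can supply over 30\% of the rate, for mediators of 1~GeV and 10~TeV. Gu et al.~\cite{Gu} noted that a light mediator favors the elastic channel and concentrated on a heavy one. Each of these calculations fixes a dark sector model.

In this paper we compare the channels without fixing one. The starting point is that an electron at rest has the kinematics of a parton with Bjorken variable $x_e=m_e/m_p$. A dark particle that can transfer a given $Q^2$ to an electron can therefore excite every hadronic state with $x>x_e$ at the same $Q^2$. We turn this observation into an optimal inequality between event rates. We also prove the first conclusion of Ref.~\cite{KMPS} for all masses and find the energy at which it stops being true. We then show that the inference drawn from the second conclusion does not hold, because a large breakup rate lies below the DIS cut.

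Several ingredients are classical. The decomposition into transverse and longitudinal exchange, and the importance of nearly real photons, are reviewed in Ref.~\cite{Budnev}. The energy loss of charged leptons is routinely computed from $F_2$~\cite{Dutta}, and reading $\int dx\,F_2/x$ as a count of squared charges goes back to Gottfried~\cite{Gottfried}. Positivity and sum rules have been used to bound halo dark matter rates from above~\cite{Lasenby}. To our knowledge, the inequalities between channels derived here are new.

Section~\ref{sec:model} specifies the dark sectors, the empirical inputs and the thresholds. Section~\ref{sec:xs} contains the three comparisons, Section~\ref{sec:ex} applies them to benchmark detectors, and Section~\ref{sec:con} concludes. Appendix~\ref{app:formula} derives the cross section formula and Appendix~\ref{app:est} gives the estimates. All quoted rates and ratios are evaluations of explicit expressions; no simulation is used. Dimensionful numbers are in powers of GeV unless a unit is shown.

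\section{Models, Targets and Detectors}
\label{sec:model}

\subsection{Dark matter models}

An unpolarized particle $\chi_1$, with mass $m_1$, energy $E$ and momentum $p$, scatters off an unpolarized target at rest. It becomes a dark state of invariant mass $m_2\geq m_1$, which may contain several particles. The energy transfer is $\nu$ and the squared four-momentum transfer is $-Q^2$. We assume a single exchange that couples to ordinary matter through the electromagnetic current, and we treat electrons as free. The spins, the number of mediators and the dynamics of the dark vertex are arbitrary.

Rates are given per target particle, $R=\int dE\,\Phi(E)\,\sigma(E)$, for any flux $\Phi\geq0$ at the detector. They are summed over dark final states.

Our benchmark is the model of Ref.~\cite{KMPS}, with interaction $g_{12}\bar\chi_2\gamma^\mu\chi_1X_\mu$ and kinetic mixing $\epsilon$. Elastic BDM is the case $m_2=m_1$. Everything we say about the benchmark also holds for its scalar analogue.

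\subsection{Target responses and thresholds}

A target is described by its structure functions $W_1$ and $W_2$. For the proton, $F_2=\nu W_2$ and $x=Q^2/(2m_p\nu)$. We use two empirical inputs.

\begin{itemize}
\item \textbf{Elastic scattering.} As in Ref.~\cite{KMPS}, we take $G_E=G_M/\mu_p=(1+Q^2/0.71)^{-2}$ with $\mu_p=2.79$. With $\tau=Q^2/4m_p^2$,
\begin{equation}
W_2=\Fel\,\delta\!\left(\nu-\frac{Q^2}{2m_p}\right),\qquad
\Fel=\frac{G_E^2+\tau G_M^2}{1+\tau},\qquad
\frac{W_1}{W_2}=\frac{\tau G_M^2}{\Fel}.
\label{eq:Fel}
\end{equation}

\item \textbf{Breakup.} By breakup we mean any hadronic final state other than a single proton. Donnachie and Landshoff fitted the real-photon cross section and the data at $x\leq0.07$, $Q^2\leq10$ by (Eq.~(4) of Ref.~\cite{DL})
\begin{equation}
F_2=0.324\,x^{-0.0808}\left(\frac{Q^2}{Q^2+0.562}\right)^{1.0808}
+0.098\,x^{0.4525}\left(\frac{Q^2}{Q^2+0.0111}\right)^{0.5475}.
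\label{eq:DL}
\end{equation}
They observe that it describes real photons down to the onset of the resonances. We use it only for hadronic mass $W\geq2$~GeV, and only through the following consequence (Appendix~\ref{app:floor}):
\begin{equation}
F_2\geq f(Q^2)\equiv\frac{0.4\,Q^2}{Q^2+0.5}\qquad(W\geq2,\quad x\leq0.07,\quad Q^2\leq10).
\label{eq:floor}
\end{equation}
At $Q^2=0$ this requires $\sigma_{\gamma p}\geq90~\mu$b, about a fifth below the minimum of the fit. Outside this region our bounds on breakup use only positivity.
\end{itemize}

We adopt the proton windows of Ref.~\cite{KMPS}. A water Cherenkov detector accepts recoil momenta from 1.07 to 2~GeV, which lie within $0.909<Q^2<2.39$. A liquid argon detector accepts 0.2 to 2~GeV, which lie within $0.039<Q^2<2.39$.

\section{Signal Cross Sections}
\label{sec:xs}

Define
\begin{equation}
a=\frac{Q^2+m_2^2-m_1^2}{2Q^2}\geq\frac12,\quad h=aQ,\quad \kappa^2=m_1^2+h^2,\quad z=1+\frac{\nu^2}{Q^2},\quad \rho=\frac{W_1}{W_2}.
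\end{equation}
Appendix~\ref{app:formula} shows that, for every target and each value of $m_2$,
\begin{equation}
\frac{d^2\sigma}{dQ^2d\nu}=\frac{\mathcal N(Q^2)}{p^2}\,W_2\,K,\qquad
K=(E-a\nu)^2-Bz-(\kappa^2-3B)\rho .
\label{eq:master}
\end{equation}
The functions $\mathcal N\geq0$ and $B$ depend only on $Q^2$ and the dark sector. Positivity gives $0\leq B\leq\kappa^2$ and $0\leq\rho\leq z$. For the benchmark,
\begin{equation}
\mathcal N=\frac{\alpha\epsilon^2g_{12}^2}{(Q^2+m_X^2)^2},\qquad B=\frac{Q^2+(m_2-m_1)^2}{4},
\label{eq:bench}
\end{equation}
while a scalar has $B=0$. We call a dark sector \emph{charge-like} if $B\leq h^2$. Both of these models are charge-like for all masses.

A transfer $\nu>0$ is kinematically allowed exactly when
\begin{equation}
K_0(\nu)\equiv(E-a\nu)^2-\kappa^2z=p^2-h^2-2aE\nu-\frac{m_1^2\nu^2}{Q^2}\geq0 .
\label{eq:K0}
\end{equation}
The function $K_0$ decreases with $\nu$. It also bounds $K$ from below for any target, since
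\begin{equation}
K-K_0=(\kappa^2-B)(z-\rho)+2B\rho\geq0 .
\label{eq:KK0}
\end{equation}

\subsection{$e$-scattering vs.\ hadronic scattering}

An electron recoil with kinetic energy $T$ has $Q^2=2m_eT$. Our main result is that, for $T\geq1.4$~MeV and any flux, the inclusive rate on a hadronic target obeys
\begin{equation}
\boxed{\;\frac{dR_{\rm had}}{dQ^2}\geq N(Q^2)\,\frac{dR_e}{dQ^2},\qquad
N(Q^2)=\int_0^Td\nu\;W_2(\nu,Q^2)\;\omega\!\left(\frac{\nu}{T}\right)\;}
\label{eq:main}
\end{equation}
with the weight
\begin{equation}
\omega(t)=\begin{cases}\tfrac12(1-t^2)&\text{for any dark sector},\\[2pt]
\min\{1,\,2(1-t)\}&\text{for a charge-like dark sector}.\end{cases}
\label{eq:omega}
\end{equation}
For a proton, $N=\int_{x_e}^1(dx/x)\,F_2\,\omega(x_e/x)$, including the elastic peak. The factor $N$ contains no dark sector parameter.

To prove this, fix $E$, $m_2$ and $Q^2$ such that the electron recoil is allowed. Put $\zeta=T^2/Q^2=T/2m_e$, so that $\zeta\geq4/3$. The electron has $W_2=\delta(\nu-T)$, $z=1+\zeta$ and $\rho=\zeta$. By Eq.~\eqref{eq:KK0}, its kernel $K_e$ satisfies
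\begin{equation}
K_e-K_0(T)=\kappa^2+B(2\zeta-1)\leq
\begin{cases}2\kappa^2\zeta&\text{always},\\ m_1^2+2h^2\zeta&\text{if }B\leq h^2.\end{cases}
\label{eq:step1}
\end{equation}
The condition $K_0(T)\geq0$ implies $2aET\leq E^2$, that is, $E\geq2aT$. Hence $2aET\geq4h^2\zeta$, and for $0<t\leq1$,
\begin{equation}
K_0(tT)-K_0(T)=2aET(1-t)+m_1^2\zeta(1-t^2)\geq\zeta\left[4h^2(1-t)+m_1^2(1-t^2)\right].
\label{eq:step2}
\end{equation}
The right side of \eqref{eq:step2} is at least $\omega(t)$ times the right side of \eqref{eq:step1}. In the general case this follows from $4(1-t)\geq1-t^2$. In the charge-like case it follows from $\omega\leq2(1-t)$ and $\omega\leq\frac43(1-t^2)$. Since $K_0(T)\geq0$ and $\omega\leq1$, we obtain
\begin{equation}
K\big|_{\nu=tT}\geq K_0(tT)\geq K_0(T)+\omega\,[K_e-K_0(T)]\geq\omega K_e .
\label{eq:step3}
\end{equation}
Now multiply by $\mathcal NW_2/p^2$ and integrate over $\nu$, $m_2$ and the flux. This gives Eq.~\eqref{eq:main}. Configurations in which the electron recoil is forbidden only add to its left side.

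The proof is pointwise in $\nu$, so a cut on the hadronic energy transfer simply restricts the integral for $N$. It applies equally to a nucleus, with the nuclear $W_2$ and without an impulse approximation. Both weights are optimal: neither can be increased at any $t$ if the inequality is to hold for all positive target responses and all $T$ (Appendix~\ref{app:opt}).

For the proton, the elastic term of $N$ falls with $Q^2$. The breakup term rises almost fast enough to compensate, even when only the region of Eq.~\eqref{eq:floor} is counted. Appendix~\ref{app:N} shows that for $T\leq9.7$~TeV,
\begin{equation}
N\geq0.92\quad\text{(charge-like)},\qquad N\geq0.45\quad\text{(any dark sector)}.
\label{eq:Nmin}
\end{equation}
In the charge-like case the restriction $T\geq1.4$~MeV can be dropped. The total cross sections then obey $\sigma_{\rm had}\geq0.92\,\sigma_e$ for all $E\leq9.7$~TeV.

\subsection{$e$-scattering vs.\ $p$-scattering}

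We next keep only the unbroken proton. For every charge-like dark sector,
\begin{equation}
\frac{d\sigma_p}{dQ^2}\geq\frac{d\sigma_e}{dQ^2}\quad\text{at all }Q^2,\qquad\text{provided }E\leq198~\text{GeV}.
\label{eq:ep}
\end{equation}
The energy limit is sharp to 1\%: for every $E\geq200$~GeV, the inequality fails in the benchmark model with a light enough $\chi_1$ and $m_2=m_1$. The proof is in Appendix~\ref{app:ep}.

The origin of the limit is simple. For a massless fermion at the endpoint of the electron spectrum, $Q^2\simeq2m_eE$, spin and recoil reduce the electron kernel by one half. The proton kernel is instead multiplied by $\Fel$. The two effects balance when
\begin{equation}
\Fel(2m_eE_*)=\tfrac12,\qquad E_*\simeq199~\text{GeV}.
\end{equation}

Equation~\eqref{eq:ep} extends the perfect-detector scans of Ref.~\cite{KMPS} to all $m_1$, $m_2$ and $m_X$. For free targets at tree level there is no exception at keV-scale $m_X$. At higher energy the ordering of the total cross sections can also reverse. This happens for every $E\geq265$~GeV if $\chi_1$ and $X$ are light enough.

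\subsection{$p$-scattering vs.\ breakup with thresholds}
\label{sec:br}

A light mediator favors small $Q^2$. An elastic proton at small $Q^2$ is below threshold, because its kinetic energy is only $Q^2/2m_p$. Breakup, in contrast, can deposit several GeV at very small $Q^2$. Since $F_2\propto Q^2$ there, its spectrum behaves as $dQ^2/Q^2$ down to a cutoff set by the dark masses. A DIS cut removes this whole logarithmic range.

For the benchmark model, write $\sigma=\alpha\epsilon^2g_{12}^2\,S$ and take $E\geq50$~GeV. Appendix~\ref{app:br} derives
\begin{equation}
S_{\rm br}\geq\frac12\sum_k\int_{I_k}\frac{f(Q^2)\,dQ^2}{(Q^2+m_X^2)^2},\qquad
S_p\leq1.001\int_{\rm window}\frac{\Fel(Q^2)\,dQ^2}{(Q^2+m_X^2)^2},
\label{eq:S}
\end{equation}
where the intervals $I_k$ are
\begin{equation}
\begin{array}{ll}
m_2\leq30~\text{MeV}:&[1.3\times10^{-4},1.9],\ [2.7\times10^{-4},1.0],\ [6.1\times10^{-4},0.58],\ [0.002,0.34];\\[2pt]
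m_2\leq316~\text{MeV}:&[0.014,1.85],\ [0.03,0.93],\ [0.068,0.48].
\end{array}
\label{eq:Ik}
\end{equation}
All of them lie below the cut $Q^2>2.25$ of Ref.~\cite{KMPS}. The events counted here therefore belong to neither of the two hadronic channels compared there.

For the Cherenkov window, the mediator mass can be eliminated. Using the second line of \eqref{eq:Ik}, the measure $\frac12f\sum_k\mathbf 1_{I_k}\,dQ^2$ has total weight $0.3238$ and mean $Q^2$ equal to $0.894$. This mean is below the proton threshold $0.909$. The propagator factor is convex and decreasing in $Q^2$, so Jensen's inequality gives
\begin{equation}
S_{\rm br}\geq\frac{0.3238}{(0.909+m_X^2)^2}.
\end{equation}
On the other hand, $1.001\int_{0.909}^{2.39}\Fel\,dQ^2\leq0.0505$, so $S_p\leq0.0505/(0.909+m_X^2)^2$. Therefore
\begin{equation}
\sigma_{\rm br}\geq6.4\,\sigma_p^{\rm Cherenkov}\qquad\text{for every }m_X,\quad E\geq50~\text{GeV},\quad m_1\leq m_2\leq316~\text{MeV}.
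\label{eq:ratio}
\end{equation}
The same ratio holds for the rates from any flux above 50~GeV.

\section{Example Applications}
\label{sec:ex}

\subsection{Electron vs.\ hadronic cascades in neutrino telescopes}

Table~\ref{tab:N} evaluates Eq.~\eqref{eq:main} for the proton. In a charge-like model, electron recoils at 1~TeV require a breakup rate per proton that is at least 1.2 times their own rate per electron.

Some of this guaranteed signal is also energetic. Restricting to $\nu\geq T/10$ gives $N\geq f(Q^2)\ln(20/e)$, which is $0.53$ at $Q^2=1$ and $0.76$ at $Q^2=10$. Any dark photon interpretation of an electron-recoil excess must accommodate these hadronic events, whatever flux it assumes.

\begin{table}[t]
\centering
\begin{tabular}{l|cccc}
\hline\hline
$Q^2$ [GeV$^2$] & 0.01 & 0.1 & 1 & 10\\
Electron energy $T$ & 9.8 GeV & 98 GeV & 0.98 TeV & 9.8 TeV\\
\hline
Elastic part, charge-like & 0.96 & 0.70 & 0.07 & 0.00\\
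Breakup part, charge-like & 0.01 & 0.24 & 1.21 & 1.73\\
$N$, charge-like & 0.97 & 0.94 & 1.28 & 1.73\\
$N$, any dark sector & 0.48 & 0.46 & 0.61 & 0.82\\
\hline\hline
\end{tabular}
\caption{Lower bounds on the proton-to-electron rate ratio, from Eq.~\eqref{eq:Nlow}. The bounds are rounded down.}
\label{tab:N}
\end{table}

\subsection{Water Cherenkov vs.\ liquid argon detectors}

Table~\ref{tab:S} evaluates Eq.~\eqref{eq:S}. In the Cherenkov window, the dominance of breakup is largest for light mediators, where it was expected to matter least. At $m_X=10$~MeV the ratio is at least 80, and at least 270 if $m_2\leq30$~MeV. Every breakup event counted carries at least 1.79~GeV of energy transfer.

For light mediators, $e$-scattering can still be the largest channel when it is open. At $E=50$~GeV it is closed for $m_1\leq50$~MeV and $m_2\geq240$~MeV. In that part of the range of Eq.~\eqref{eq:ratio}, breakup is the largest of the three channels.

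\begin{table}[t]
\centering
\begin{tabular}{l|ccc}
\hline\hline
$m_X$ [GeV] & 0.01 & 0.1 & 1\\
\hline
$S_{\rm br}$ at least ($m_2\leq30$ MeV) & 9.5 & 4.0 & 0.131\\
$S_{\rm br}$ at least ($m_2\leq316$ MeV) & 2.87 & 2.30 & 0.111\\
\hline
$S_p$ at most (Cherenkov) & 0.0342 & 0.0336 & 0.0098\\
$S_p$ at most (liquid argon) & 17.5 & 13.4 & 0.206\\
\hline\hline
\end{tabular}
\caption{Bounds on $S=\sigma/(\alpha\epsilon^2g_{12}^2)$, in GeV$^{-2}$ per free proton, for $E\geq50$~GeV. The resonance region is omitted from $S_{\rm br}$.}
\label{tab:S}
\end{table}

With the lower threshold of liquid argon and $m_2\leq30$~MeV, breakup is at least 54\%, 29\% and 63\% of $p$-scattering at the three tabulated masses. These bounds omit everything below $W=2$~GeV.

The $\Delta(1232)$ alone can close the gap. In the narrow-width approximation it contributes $\int d\nu\,W_2\geq\tau G_M^{*2}$, with $G_M^*=3.00(1+0.01Q^2)e^{-0.23Q^2}G_E$~\cite{MAID,Gu}. For $10^{-4}\leq Q^2\leq0.16$ and $m_2\leq30$~MeV, we have $\tau G_M^{*2}\geq2.55\,Q^2(1-6.1Q^2)$, and Eq.~\eqref{eq:lin} gives $K/p^2\geq0.93$. At $m_X=10$~MeV this adds at least $12$ to $S_{\rm br}$, for a total above $21$, against $S_p\leq17.5$. Breakup would then dominate even at the threshold used for the DIS comparison in Ref.~\cite{KMPS}. This last statement relies on the narrow-width approximation and is an estimate, unlike the entries of the table.

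\section{Conclusions}
\label{sec:con}

We have compared the detection channels of energetic light dark matter using kinematics and positivity. The main observations are as follows.
\begin{itemize}
\item An electron recoil spectrum implies a minimum hadronic rate, Eq.~\eqref{eq:main}, with optimal weights. This holds for any flux and any dark sector with $m_2\geq m_1$ coupled to the electromagnetic current.
\item Before thresholds, $p$-scattering exceeds $e$-scattering in all charge-like models up to about 199~GeV, and not beyond. Once breakup is included, the proton rate stays above 0.92 of the electron rate up to 9.7~TeV.
\item A small DIS rate does not justify treating the proton as unbroken. In the range of Eq.~\eqref{eq:ratio}, breakup exceeds the Cherenkov proton signal at least sixfold for every mediator mass.
\end{itemize}

Equation~\eqref{eq:main} needs no hadronic model. The numerical constants inherit the accuracy of the fits \eqref{eq:Fel} and \eqref{eq:DL}, and the factors 0.92, 0.45 and 6.4 are not claimed to be optimal. They are interaction rates on free protons. Converting them into sensitivities requires nuclear effects, efficiencies and atmospheric neutrino backgrounds, which we have not computed.

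\appendix

\section{Cross Section Formulas}
\label{app:formula}

\subsection{General form}

Let $k$ and $k'$ be the initial and final dark momenta, $q=k-k'$, and $P$ the momentum of a target of mass $M$. Since $\nu>0$ and $m_2\geq m_1$, the vector $q$ is spacelike. The mass-shell conditions give $k\cdot q=-aQ^2$. Project orthogonally to $q$:
\begin{equation}
\tilde k=k-aq,\qquad \tilde P=P+\frac{M\nu}{Q^2}\,q,\qquad \tilde g^{\mu\nu}=g^{\mu\nu}+\frac{q^\mu q^\nu}{Q^2}.
\end{equation}
Then $\tilde k^2=\kappa^2$, $\tilde P^2=M^2z$ and $\tilde k\cdot\tilde P=M(E-a\nu)$.

The target tensor is $W^{\mu\nu}=-W_1\tilde g^{\mu\nu}+W_2\tilde P^\mu\tilde P^\nu/M^2$. In the rest frame of $\tilde P$ its time component is $zW_2-W_1$ and its transverse components are $W_1$. These are sums of squared matrix elements, so $0\leq\rho\leq z$.

Let $D^{\mu\nu}$ be the squared dark amplitude, including all propagators and summed over spins and internal variables at fixed $m_2$. It depends only on $k$ and $q$. Only its symmetric part orthogonal to $q$ contributes, and that part has the form
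\begin{equation}
D^{\mu\nu}=(D_0+D_\perp)\frac{\tilde k^\mu\tilde k^\nu}{\kappa^2}-D_\perp\tilde g^{\mu\nu}.
\end{equation}
Here $D_0$ and $D_\perp$ are the time and transverse components in the rest frame of $\tilde k$, so both are nonnegative. Setting $B=\kappa^2D_\perp/(D_0+D_\perp)$, we find
\begin{equation}
D^{\mu\nu}W_{\mu\nu}=\frac{D_0+D_\perp}{\kappa^2}\,W_2\left[(E-a\nu)^2-\kappa^2\rho+3B\rho-Bz\right].
\end{equation}
The phase space $d^3k'/k'^0=\pi\,dQ^2d\nu/p$ and the flux factor $1/p$ complete Eq.~\eqref{eq:master}.

The angle between $\vec k$ and $\vec q$ has cosine $(E\nu+aQ^2)/(p\sqrt{\nu^2+Q^2})$. Requiring it to be at most one is equivalent to Eq.~\eqref{eq:K0}. That equation also implies $\nu\leq E$.

For the benchmark, $D^{\mu\nu}\propto4\tilde k^\mu\tilde k^\nu-[Q^2+(m_2-m_1)^2]\tilde g^{\mu\nu}$, which gives $B$ in Eq.~\eqref{eq:bench}. It is charge-like because $4h^2\geq Q^2+2(m_2^2-m_1^2)$. For a scalar the second term is absent. As a check, for a pointlike target of mass $m_T$ the quantity $2m_TK$ equals $\mathcal M_0$ of Ref.~\cite{KMPS}, and $\mathcal N$ reproduces the normalization given there.

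\subsection{Optimality of the weights}
\label{app:opt}

Take a target with one narrow level at $\nu=tT$ and $\rho=0$. Take $m_2=m_1$ and $B=\kappa^2$, and choose $E$ so that $K_0(T)=0$. This energy is $E=T/2+\kappa\sqrt{1+\zeta}$. Then $K=K_0(tT)$ and $K_e=2\kappa^2\zeta$, so
\begin{equation}
\frac{K}{K_e}=\frac{ET(1-t)+m_1^2\zeta(1-t^2)}{2\kappa^2\zeta}.
\end{equation}
A fermion with a purely axial coupling has $B=\kappa^2$ for any mass. As $m_1\to\infty$ the ratio tends to $(1-t^2)/2$.

The benchmark has $B=\kappa^2$ in the limit $m_1\to0$. The ratio is then $(1-t)(1+\sqrt{1+1/\zeta})$, which tends to $2(1-t)$ at large $T$. Taking $E\to\infty$ at fixed $T$ instead gives $K/K_e\to1$.

Finally, when $K_0(T)=0$ all levels with $t>1$ are closed, so the weight must vanish there.

\section{Analysis Details}
\label{app:est}

\subsection{Bounds on the proton response}
\label{app:floor}

Call the two terms of Eq.~\eqref{eq:DL} $U$ and $V$, and let $\theta=0.4525/(0.4525+0.0808)$. In the weighted arithmetic--geometric mean inequality $U+V\geq(U/\theta)^\theta(V/(1-\theta))^{1-\theta}$, the powers of $x$ cancel. Applying the same inequality to the resulting denominator gives
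\begin{equation}
F_2\geq\frac{0.4135\,Q^2}{(Q^2+0.562)^{0.91705}(Q^2+0.0111)^{0.08295}}\geq\frac{0.4135\,Q^2}{Q^2+0.5164}\geq f(Q^2).
\end{equation}

The elastic factor is
\begin{equation}
\Fel=\frac{1+Q^2/0.45238}{(1+Q^2/0.71)^4\,(1+Q^2/3.5214)}.
\end{equation}
Its logarithm is decreasing. It is also convex, because $2(Q^2+0.45238)>Q^2+0.71$, and its slope at zero is $-3.707$. Hence
\begin{equation}
e^{-3.71Q^2}\leq\Fel\leq(1+Q^2/0.55)^{-2}.
\label{eq:Fbounds}
\end{equation}
The upper bound follows by clearing denominators and comparing coefficients of $Q^2$.

\subsection{The minimum of $N$}
\label{app:N}

Equation~\eqref{eq:floor} applies for $x\leq x_0=\min\{Q^2/(Q^2+3.12),\,0.07\}$. For $0<t_0\leq1$,
\begin{equation}
\int_{t_0}^1\min\{1,2(1-t)\}\frac{dt}{t}\geq\ln\frac{2}{e\,t_0},\qquad
\int_{t_0}^1(1-t^2)\frac{dt}{t}\geq\ln\frac{1}{\sqrt e\,t_0}.
\end{equation}
For $t_0>1$ the right sides are negative, so they remain valid lower bounds on the empty integrals. Setting $t_0=x_e/x_0$ gives
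\begin{equation}
N\geq c\left[\Fel+f\ln(Cx_0)\right].
\label{eq:Nlow}
\end{equation}
Here $(c,C)=(1,1350)$ in the charge-like case and $(c,C)=(\frac12(1-x_e^2),1113)$ in general. The two branches of $x_0$ meet at $Q^2=0.2348$.

Below this point, set $v=Q^2/(1+2Q^2)$, so that $f=0.8v$ and $x_0\geq v/3.12$. From $e^{-u}\geq1-u/(1+u/2)$ and Eq.~\eqref{eq:Fbounds} we get $\Fel\geq1-3.8v$. Maximizing $v\ln(v_0/v)$ over $v$ then gives
\begin{equation}
\Fel+f\ln(Cx_0)\geq1-0.8\,v\ln\frac{v_0}{v}\geq1-\frac{0.8\,v_0}{e},\qquad v_0=\frac{3.12\,e^{4.75}}{C}.
\end{equation}
The right side is $0.921$ for $C=1350$ and $0.904$ for $C=1113$.

Above this point, $\ln(Cx_0)\geq4.355$, so the bracket in \eqref{eq:Nlow} is at least $e^{-3.71Q^2}+4.355f$. This function exceeds $0.97$ at $Q^2=0.2348$. It increases from there, because $3.71(Q^2+0.5)^2e^{-3.71Q^2}$ starts at $0.84<0.871=0.2\times4.355$ and decreases. This proves Eq.~\eqref{eq:Nmin}.

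For $T<1.4$~MeV we have $\Fel>0.9999$. Equation~\eqref{eq:KpKe} below shows that, for charge-like sectors, the elastic term alone then gives the bound.

\subsection{Elastic comparison}
\label{app:ep}

Suppose the electron recoil is allowed, and let $Y=2aT/E\leq1$. The proton recoil at the same $Q^2$ has $\nu=x_eT$, so it is allowed as well. Equation~\eqref{eq:master} gives
\begin{align}
K_e&=E^2(1-Y)-B-m_1^2\zeta+2B\zeta,\\
K_p&=E^2(1-x_eY)-B+(h^2-B)\tau-(m_1^2+h^2-3B)\rho .
\end{align}
By Eq.~\eqref{eq:Fel}, $\rho\leq\mu_p^2\tau=\mu_p^2x_e^2\zeta$. Using $B\leq h^2$ and $h^2\zeta=E^2Y^2/4$, we find
\begin{equation}
K_e\leq E^2\left(1-Y+\tfrac12Y^2\right),\qquad K_p-K_e\geq E^2\left[(1-\eta)Y-\tfrac12Y^2\right],
\end{equation}
where $\eta=5.5\times10^{-4}>x_e+\mu_p^2x_e^2/4$. Therefore
\begin{equation}
\frac{K_p}{K_e}\geq\frac{1-\eta Y}{1-Y+Y^2/2}\geq1 .
\label{eq:KpKe}
\end{equation}

For $E\leq198$ we have $Q^2\leq2m_eEY\leq0.2024\,Y$. It thus suffices to show that, on $0<Y\leq1$,
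\begin{equation}
\psi(Y)\equiv\ln\left[(1-\eta Y)\Fel(0.2024\,Y)\right]\geq\phi(Y)\equiv\ln\left(1-Y+\tfrac12Y^2\right).
\end{equation}
The function $\phi$ is convex on $[0,1]$. We treat two ranges.
\begin{itemize}
\item For $Y\leq0.8$, convexity gives $\phi\leq(Y/0.8)\ln0.52\leq-0.81Y$. Equation~\eqref{eq:Fbounds} gives $\psi\geq-0.76Y$.
\item For $Y\geq0.8$, we have $\phi\leq-\ln2+(1-Y)^2\leq-\ln2+0.2(1-Y)$. At $Q^2=0.2024$, $\Fel=0.5019$ and its logarithmic slope is $-3.125$. The tangent to $\ln\Fel$ there gives $\psi\geq-\ln2+0.6(1-Y)$.
\end{itemize}
This proves Eq.~\eqref{eq:ep}.

For the converse, take the benchmark with $m_1=m_2=0$. At the endpoint $T=E^2/(E+m_e/2)$ we have $K_e=T^2/2$ and $K_p\leq E^2+Q^2/4$. For $E\geq200$ this gives $K_e/K_p>0.4999$. But $Q^2>0.2043$, so $\Fel<0.499$ and the electron wins. By continuity it also wins near the endpoint and for small nonzero masses.

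In the same model, the expansion at small $Q^2$ is
\begin{equation}
K_e-\Fel K_p=E^2\left[3.707-\frac{1-x_e}{2m_eE}\right]Q^2+O(Q^4).
\end{equation}
The bracket is positive for $E\geq265$. Then $\sigma_e-\sigma_p$ tends logarithmically to $+\infty$ as $m_X\to0$, which proves the reversal of the total cross sections.

\subsection{Breakup and threshold integrals}
\label{app:br}

For $\nu\leq E$, Eq.~\eqref{eq:K0} gives $K_0\geq p^2-h^2-E\nu(1+m_2^2/Q^2)$. On the intervals \eqref{eq:Ik} and in both proton windows, $m_1^2+h^2<1$. Hence, for $E\geq50$,
\begin{equation}
\frac{K}{p^2}\geq0.999\left(1-\frac{\nu}{\nu_+}\right)\quad\text{for }\nu\leq\nu_+\equiv\frac{49.95\,Q^2}{Q^2+m_2^2}.
\label{eq:lin}
\end{equation}
Equation~\eqref{eq:floor} applies for $\nu\geq\nu_0=\max\{1.79,\,7.62\,Q^2\}$. Integrating from $\nu_0$ to $\nu_+$ gives
\begin{equation}
\int d\nu\,W_2\frac{K}{p^2}\geq0.999\,f\left(\ln r-1+\frac1r\right),\qquad
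r=\frac{\nu_+}{\nu_0}\geq\frac{\min\{27.9\,Q^2,\,6.55\}}{Q^2+m_2^2},
\end{equation}
whenever $r\geq1$. The right side of the first inequality is at least $kf/2$ once $r\geq3.33$, $6.33$, $11.2$, $19.2$, for $k=1,2,3,4$ respectively. The lower bound on $r$ has a single maximum in $Q^2$. Checking endpoints therefore shows that the $k$-th condition holds on the $k$-th interval of \eqref{eq:Ik}. This is the first inequality in \eqref{eq:S}.

With $I_k=[u_k,v_k]$, it evaluates to $S_{\rm br}\geq0.2\sum_k[H(v_k)-H(u_k)]$, where
\begin{equation}
H(u)=\frac{0.5}{(0.5-m_X^2)^2}\ln\frac{u+m_X^2}{u+0.5}+\frac{m_X^2}{(0.5-m_X^2)(u+m_X^2)}.
\end{equation}
For the moments used in Section~\ref{sec:br}, the second line of \eqref{eq:Ik} gives
\begin{equation}
\sum_k\int_{I_k}\frac{u\,du}{u+0.5}=1.0760+0.4037+0.1393=1.6190,\qquad
\sum_k\int_{I_k}\frac{u^2\,du}{u+0.5}=1.4465 .
\end{equation}

For the elastic bound, $\rho\leq z$ and $B\leq h^2\leq\kappa^2$ imply
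\begin{equation}
K\leq(E-a\nu)^2+h^2z=E^2+h^2-2a\nu(E-a\nu)\leq E^2+h^2\leq1.001\,p^2 .
\end{equation}
This is the second inequality in \eqref{eq:S}.

In the Cherenkov window the integrand is convex, with or without the propagator, so the trapezoid rule gives an upper bound. We use the nodes
\begin{equation}
\begin{array}{c|ccccc}
Q^2&0.909&1.2&1.5&2&2.39\\\hline
\Fel&0.08847&0.05202&0.03224&0.01629&0.01030
\end{array}
\end{equation}
Without the propagator the sum is $0.0504$.

For liquid argon we use Eq.~\eqref{eq:Fbounds} and extend the integral to infinity. With $d=0.55-m_X^2$ and $u=0.039$,
\begin{equation}
S_p\leq1.001\,\frac{0.55^2}{d^2}\left[\frac1{u+m_X^2}+\frac1{u+0.55}-\frac2d\ln\frac{u+0.55}{u+m_X^2}\right].
\end{equation}
These expressions give Table~\ref{tab:S}.

\begin{thebibliography}{99}
\bibitem{Agashe} K.~Agashe, Y.~Cui, L.~Necib and J.~Thaler, \emph{(In)direct Detection of Boosted Dark Matter}, arXiv:1405.7370.
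\bibitem{KPS} D.~Kim, J.-C.~Park and S.~Shin, \emph{Dark Matter ``Collider'' from Inelastic Boosted Dark Matter}, arXiv:1612.06867.
\bibitem{KMPS} D.~Kim, P.~A.~N.~Machado, J.-C.~Park and S.~Shin, \emph{Optimizing Energetic Light Dark Matter Searches in Dark Matter and Neutrino Experiments}, arXiv:2003.07369.
\bibitem{Guo} G.~Guo, Y.-L.~S.~Tsai, M.-R.~Wu and Q.~Yuan, Phys.\ Rev.\ D 102 (2020) 103004, arXiv:2008.12137.
\bibitem{Alvey} J.~Alvey, T.~Bringmann and H.~Kole\v{s}ov\'a, JHEP 01 (2023) 123, arXiv:2209.03360.
\bibitem{Su} L.~Su, L.~Wu, N.~Zhou and B.~Zhu, Phys.\ Rev.\ D 108 (2023) 035004, arXiv:2212.02286.
\bibitem{Gu} G.~Gu, L.~Su, L.~Wu and J.~M.~Yang, \emph{Inelastic Scattering Effects on Attenuation of Boosted Dark Matter}, arXiv:2607.15098.
\bibitem{Cappiello} C.~Cappiello, Q.~Liu, G.~Mohlabeng and A.~C.~Vincent, \emph{Cosmic Ray-Boosted Dark Matter at IceCube}, arXiv:2405.00086.
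\bibitem{Diurba} R.~Diurba and H.~Kole\v{s}ov\'a, \emph{Prospects of detecting cosmic ray up-scattered dark matter with DUNE}, arXiv:2504.16996.
\bibitem{BergerOrr} J.~Berger and Z.~Orr, \emph{Resonant Scattering of Boosted Dark Matter}, arXiv:2509.02678.
\bibitem{Budnev} V.~M.~Budnev, I.~F.~Ginzburg, G.~V.~Meledin and V.~G.~Serbo, Phys.\ Rept.\ 15 (1975) 181.
\bibitem{Dutta} S.~I.~Dutta, M.~H.~Reno, I.~Sarcevic and D.~Seckel, \emph{Propagation of Muons and Taus at High Energies}, hep-ph/0012350.
\bibitem{Gottfried} K.~Gottfried, Phys.\ Rev.\ Lett.\ 18 (1967) 1174.
\bibitem{Lasenby} R.~Lasenby and A.~Prabhu, \emph{DM-electron scattering in materials: sum rules and heterostructures}, arXiv:2110.01587.
\bibitem{DL} A.~Donnachie and P.~V.~Landshoff, \emph{Proton structure function at small $Q^2$}, Z.\ Phys.\ C 61 (1994) 139, hep-ph/9305319.
\bibitem{MAID} D.~Drechsel, S.~S.~Kamalov and L.~Tiator, Eur.\ Phys.\ J.\ A 34 (2007) 69, arXiv:0710.0306.
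\end{thebibliography}

\end{document}
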